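\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{definition}[lem]{Definition}
{\theoremstyle{definition}\newtheorem{remark}[lem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{\bf A short proof of strong rigidity for the Bergman metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subseteq\bC^n$ be a bounded domain with complete Bergman metric. Ebenfelt, Treuer and Xiao proved that a local holomorphic homothety of Bergman metrics, from an $n$-dimensional manifold $M$ to $\Omega$, identifies $M$ with the complement of a thin subset of $\Omega$ in two cases. The subset is pluripolar if $M$ is Stein. It is Bergman-negligible if $M$ is a bounded domain and enough automorphism orbits of $\Omega$ contain holomorphic curves. We give short proofs of both theorems in full generality. They use no maps into infinite-dimensional projective space, and neither Calabi's extension and rigidity theorems nor any variant of them. These are replaced by a Cauchy--Schwarz estimate for the reciprocal of the Bergman kernel in the first case, and by a finite system of linear equations in the second.
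\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{Keywords. Bergman metric, holomorphic isometry, Stein manifold, pluripolar set.\\
Mathematics Subject Classification. Primary 32H02; Secondary 32A36, 32F45, 32M05.}

\section{Introduction}\label{sec:intro}

The Bergman metric of a complex manifold is built from its square-integrable holomorphic forms, so biholomorphisms preserve it. One may ask, conversely, how much of the manifold can be read off from a germ of the metric. Sets of the following kind leave no trace on it. The terminology is due to Ebenfelt, Treuer and Xiao; see \cite{ETX26}.

\begin{definition}
A relatively closed set $E$ of Lebesgue measure zero in a domain $\Omega$ is {\em Bergman-negligible} if every square-integrable holomorphic function on $\Omega\setminus E$ is the restriction of a holomorphic function on $\Omega$.
\end{definition}

We work in the following setting. Manifolds are connected, and connected open sets are nonempty.

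\begin{itemize}
\item[(H)] $M$ is a complex manifold of dimension $n\geq1$ with a well-defined Bergman metric $\omega_M$, and $\Omega\subseteq\bC^n$ is a bounded domain whose Bergman metric $\omega_\Omega$ is complete. On a connected open set $U\subseteq M$ we are given a holomorphic map $f\colon U\to\Omega$ and a positive function $\Lambda$, assumed constant if $n=1$, with
\[
\omega_M=\Lambda f^*\omega_\Omega .
\]
\end{itemize}

Question 1.2 of \cite{ETX26} asks whether $f$ then extends to a biholomorphism from $M$ onto the complement of a Bergman-negligible subset of $\Omega$. Two lines of work lead to this question. One is Mok's extension theory for germs of Bergman isometries \cite{Mo12}, which builds on Calabi \cite{Ca53}. The other starts from Lu's characterization of the ball \cite{Lu66}. It was carried over to incomplete metrics by Dong--Wong \cite{DW22}, by Huang--Li \cite{HL23,HL26}, and in earlier work of Ebenfelt--Treuer--Xiao described in \cite[\S1]{ETX26}. Loi--Palmieri \cite{LP26} treated pseudoconvex domains with locally symmetric Bergman metric.

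Our purpose is to give simpler proofs of the two main theorems of \cite{ETX26}. The first was also obtained independently by Yuan \cite{Yu26}.

\begin{theorem}[{\cite[Theorem 1]{ETX26}}]\label{thm:stein}
If {\rm(H)} holds and $M$ is Stein, then $f$ extends to a biholomorphism from $M$ onto $\Omega\setminus E$, where $E$ is pluripolar and closed in $\Omega$.
\end{theorem}

The second theorem assumes symmetry of $\Omega$ instead. A subset of $\Omega$ is \emph{analytically Zariski dense} if no proper complex-analytic subset of $\Omega$ contains it. A \emph{holomorphic curve} is a holomorphic map from the unit disk. The manifold $M$ is \emph{Bergman-nondegenerate} if it has a Bergman metric and its Bergman space separates points; all bounded domains are of this kind. We state the theorem in the more general of the two forms proved in \cite{ETX26}.

\begin{theorem}[{\cite[Theorems 2 and 11]{ETX26}}]\label{thm:orbit}
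Let {\rm(H)} hold with $M$ Bergman-nondegenerate. Suppose that the $\Aut(\Omega)$-orbit of each point of some analytically Zariski dense set $X\subseteq\Omega$ contains a nonconstant holomorphic curve. Then $f$ extends to a biholomorphism from $M$ onto $\Omega\setminus E$, where $E$ is Bergman-negligible in $\Omega$.
\end{theorem}

\begin{cor}[{\cite[Corollary 3]{ETX26}}]\label{cor:hom}
Let {\rm(H)} hold with $M$ Bergman-nondegenerate. The conclusion of Theorem~\ref{thm:orbit} holds if $\Omega$ is homogeneous, or is a product with a homogeneous factor of positive dimension.
\end{cor}

We now explain where the difficulty lies and what is new. Arguments of Mok and of Huang--Li reduce both theorems to the study of a subdomain $D\subseteq\Omega$ with $\omega_D=\lambda\omega_\Omega$ for a constant $\lambda>0$. One must then obtain information at points of $\Omega$ outside $D$. The existing proofs do so by continuing the Bergman--Bochner map $D\to\mathbb P^\infty$ along all paths in $\Omega$. In \cite{ETX26} the monodromy is controlled by a new Calabi-type extension theorem, and for Theorem~\ref{thm:orbit} different branches are then compared by Calabi's rigidity theorem. In \cite{Yu26} one passes to a covering space and applies Irgens' theorem on $L^2$-envelopes of holomorphy \cite{Ir04}. We show that this continuation is unnecessary.

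For Theorem~\ref{thm:stein}, continuity is enough. The Cauchy--Schwarz inequality shows that the reciprocal $1/K_D$ of the Bergman kernel has a limit at every point of $\Omega\cap\partial D$. As in the usual proof of Rad\'o's theorem, $\log(K_\Omega^\lambda/K_D)$ then extends to a plurisubharmonic function on $\Omega$, equal to $-\infty$ where the limit is zero. The other boundary points are handled by a lemma of Pflug and Zwonek, as in \cite{HL23,ETX26}.

For Theorem~\ref{thm:orbit}, we keep from \cite{ETX26} the idea of comparing $D$ with its translates under $\Aut(\Omega)$ by means of moments; see also \cite{BGNX26}. We observe that this comparison can be made on a single ball common to the two domains. If $\lambda\neq1$, differentiating the result shows that a finite linear system, with coefficients holomorphic on all of $\Omega$, is solvable on $D$. It is therefore solvable off a proper analytic subset of $\Omega$, and this rules out holomorphic curves in the orbits there. The price is an appeal to H.~Cartan's classical theorem that $\Aut(\Omega)$ is a Lie group. The same comparison lemma gives the case of an exact isometry.

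\begin{theorem}[{\cite[Theorem 5]{ETX26}}]\label{thm:one}
If {\rm(H)} holds with $M$ Bergman-nondegenerate and $\Lambda\equiv1$, then the conclusion of Theorem~\ref{thm:orbit} holds with no assumption on the orbits.
\end{theorem}

We do not treat the further applications in \cite{ETX26}, to locally symmetric metrics and to Hartogs domains, or the general form of its Question~1.2.

Section~\ref{sec:prelim} fixes notation and states the classical results we use; no result of \cite{ETX26,HL26,Mo12,Yu26} is assumed. Section~\ref{sec:ext} carries out the reduction to subdomains, and Theorem~\ref{thm:stein} is proved in \S\ref{sec:stein}. Section~\ref{sec:prep} contains the comparison lemma and the proof that $\lambda=1$. The remaining statements are deduced in \S\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Bergman kernel and its normalization}

Let $A^2(M)$ be the Hilbert space of square-integrable holomorphic $n$-forms on $M$. On a domain in $\bC^n$ we regard its elements as functions, with the norm given by Lebesgue measure $dV$. We write $K_M(z,w)$ for the reproducing kernel in local coordinates, and $K_M(z)=K_M(z,z)$. The Bergman metric is well defined when $K_M(z)>0$ and $\omega_M=i\partial\dbar\log K_M(z)>0$ everywhere. A biholomorphism $G\colon D_1\to D_2$ of domains, with Jacobian matrix $JG$, satisfies
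\begin{equation}\label{eq:law}
K_{D_1}(z)=K_{D_2}(G(z))\,|\det JG(z)|^2 .
\end{equation}

The normalized kernel
\[
P_M(z,w)=\frac{|K_M(z,w)|}{\sqrt{K_M(z)K_M(w)}}
\]
is independent of coordinates, continuous on $M\times M$, and equal to $1$ on the diagonal. By the Cauchy--Schwarz inequality $P_M\leq1$, with equality only if the evaluations at $z$ and $w$ are proportional. Hence
\begin{equation}\label{eq:sep}
P_M(z,w)<1\quad\text{if some element of $A^2(M)$ vanishes at $w$ but not at $z$.}
\end{equation}
To say that $A^2(M)$ \emph{separates points} means that such an element exists whenever $z\neq w$.

The function $-2\log P_M$ is Calabi's diastasis, and the next lemma is its familiar invariance \cite{Ca53}. The proof uses \emph{polarization}: a germ holomorphic in $z$ and antiholomorphic in $w$ is determined by its values for $z=w$.

\begin{lem}\label{lem:P}
Let $M$ have a well-defined Bergman metric and let $\Omega$ be a bounded domain. Let $\pi\colon N\to M$ and $g\colon N\to\Omega$ be holomorphic maps from a complex manifold $N$, with $\pi^*\omega_M=\lambda g^*\omega_\Omega$ for a constant $\lambda>0$. Then
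\[
P_M(\pi(x),\pi(y))=P_\Omega(g(x),g(y))^\lambda,\qquad x,y\in N.
\]
\end{lem}

\begin{proof}
Fix $y$ and coordinates near $\pi(y)$. Near $y$, the function $\log K_M\circ\pi-\lambda\log K_\Omega\circ g$ is pluriharmonic, so it equals $h+\overline h$ with $h$ holomorphic. Polarization gives
\[
\log K_M(\pi(x),\pi(x'))-\lambda\log K_\Omega(g(x),g(x'))=h(x)+\overline{h(x')}
\]
for $x,x'$ near $y$. Take the real part at $(x,y)$ and subtract half the values at $(x,x)$ and $(y,y)$. This proves the assertion for $x$ near $y$. Both sides of the assertion are real analytic in $x$ off the proper analytic set where $K_M(\pi(x),\pi(y))K_\Omega(g(x),g(y))=0$. The complement of this set is connected and dense, so the identity theorem and continuity finish the proof.
\end{proof}

\subsection{Classical results used in the proofs}

\begin{enumerate}[label=(\Alph*)]
\item\label{A} \emph{Continuation of isometries} \cite[Chapter VI, Theorem 6.3]{KN63}. Let $N,N'$ be real-analytic Riemannian manifolds of equal dimension, with $N$ simply connected and $N'$ complete. An isometric immersion of a connected open subset of $N$ into $N'$ extends to a real-analytic isometric immersion $N\to N'$.

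\item\label{B} \emph{H\"ormander's theorem}, in the form \cite[Corollary 5.3]{De12}. Let $\omega$ be any K\"ahler form on an $n$-dimensional Stein manifold, and let $\psi$ be plurisubharmonic with $i\partial\dbar\psi\geq\omega$ as currents. If $v$ is a $\dbar$-closed $(n,1)$-form with $\int|v|^2e^{-\psi}\omega^n<\infty$, then $v=\dbar u$ for an $(n,0)$-form $u$ with $\int|u|^2e^{-\psi}\omega^n<\infty$.

\item\label{C} \emph{Pluripolar sets} \cite[\S\S2.9 and 4.7]{Kl91}. Locally pluripolar subsets of $\bC^n$ are pluripolar (Josefson), and so are countable unions of them. They have measure zero. A continuous real function on an open set, plurisubharmonic off a relatively closed pluripolar subset, is plurisubharmonic.

\item\label{D} \emph{The Pflug--Zwonek lemma} \cite[Lemma 11]{PZ02}. Let $D\subseteq\bC^n$ be a bounded pseudoconvex domain and $p\in\partial D$. If $\limsup_{D\ni z\to p}K_D(z)<\infty$, then $W\setminus D$ is pluripolar for some neighborhood $W$ of $p$.

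\item\label{E} \emph{H.~Cartan's theorem} \cite[Chapters 5 and 9]{Na71}. For a bounded domain $\Omega$, the group $\Aut(\Omega)$ is a real Lie group acting smoothly and properly on $\Omega$. We identify its Lie algebra $\mathfrak g$ with the real vector space of holomorphic maps $V=\frac{d}{dt}\big|_{t=0}G_t\colon\Omega\to\bC^n$, where $G_t$ runs over the one-parameter subgroups. As for any proper action, each orbit is an embedded real submanifold, with tangent space $\{V(z):V\in\mathfrak g\}$ at its point $z$.
\end{enumerate}

\subsection{The conformal factor is constant}

Assume (H) with $n\geq2$. Since $f^*\omega_\Omega=\Lambda^{-1}\omega_M$, the function $\Lambda^{-1}$ is smooth and $d(\Lambda^{-1})\wedge\omega_M=0$. Exterior multiplication by a K\"ahler form is injective on $1$-forms when $n\geq2$, so $\Lambda$ is constant. From now on we write $\Lambda\equiv\lambda>0$ in every dimension.

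\section{Extension of the local isometry}\label{sec:ext}

The ideas of this section are known. The use of the diastasis to obtain single-valuedness and injectivity goes back to Mok \cite{Mo12}; see also \cite[\S2]{Yu26}. The use of $L^2$-estimates in the Stein case is due to Huang and Li \cite{HL26}. Their argument shortens here because the extended map supplies a global weight.

\begin{pro}\label{pro:ext}
Let {\rm(H)} hold, with $M$ Stein or Bergman-nondegenerate. Then $f$ extends to a biholomorphism $F$ from $M$ onto a domain $D\subseteq\Omega$, and
\begin{equation}\label{eq:main}
\omega_D=\lambda\omega_\Omega\quad\text{on }D.
\end{equation}
\end{pro}

\begin{proof}
Let $\pi\colon N\to M$ be the universal covering. By \ref{A}, a germ of $f\circ\pi$ extends to a real-analytic isometric immersion $g\colon(N,\pi^*\omega_M)\to(\Omega,\lambda\omega_\Omega)$. It is holomorphic on an open set, hence everywhere. If $\pi(x)=\pi(y)$, then $P_\Omega(g(x),g(y))=1$ by Lemma~\ref{lem:P}. Since $A^2(\Omega)$ contains the affine functions, \eqref{eq:sep} gives $g(x)=g(y)$. Thus $g=F\circ\pi$ for a local biholomorphism $F\colon M\to\Omega$ with $\omega_M=\lambda F^*\omega_\Omega$. As $U$ is connected, $F=f$ on $U$.

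Suppose that $F(p)=F(q)=a$ with $p\neq q$. Then $P_M(p,q)=1$ by Lemma~\ref{lem:P}, which contradicts \eqref{eq:sep} if $M$ is Bergman-nondegenerate. If $M$ is Stein, put
\[
\omega=i\partial\dbar|F|^2,\qquad \psi=|F|^2+2n\log|F-a|,\qquad \sigma=dF_1\wedge\dots\wedge dF_n .
\]
Choose $\chi\in C_c^\infty(M)$, equal to $1$ near $p$, whose support meets the discrete set $F^{-1}(a)$ only at $p$. The form $\dbar(\chi\sigma)$ has compact support disjoint from $F^{-1}(a)$. So \ref{B} gives $u$ with $\dbar u=\dbar(\chi\sigma)$ and $\int|u|^2e^{-\psi}\omega^n<\infty$. Near $p$ and $q$ the form $u$ is holomorphic and $e^{-\psi}$ is not integrable, so $u$ vanishes at both points. Since $\psi$ is bounded above, $\chi\sigma-u\in A^2(M)$. This form vanishes at $q$ but not at $p$, again contradicting \eqref{eq:sep}.

Hence $F$ is a biholomorphism onto $D=F(M)$, and $F^*\omega_D=\omega_M=\lambda F^*\omega_\Omega$ gives \eqref{eq:main}.
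\end{proof}

\section{Proof of Theorem \ref{thm:stein}}\label{sec:stein}

The following estimate takes the place of analytic continuation. It says that $K_D^{-1/2}$ is Lipschitz for Skwarczy\'nski's distance $(1-P_D)^{1/2}$ \cite{Sk80}.

\begin{lem}\label{lem:lip}
For every bounded domain $D\subseteq\bC^n$ and all $z,w\in D$,
\[
\big|K_D(z)^{-1/2}-K_D(w)^{-1/2}\big|^2\leq2\vol(D)\,\big(1-P_D(z,w)\big).
\]
\end{lem}

\begin{proof}
The unit vectors $k_z=K_D(\cdot,z)/\sqrt{K_D(z)}$ satisfy $\langle1,k_z\rangle=K_D(z)^{-1/2}$. Choose $c$ with $|c|=1$ and $\langle k_z,ck_w\rangle=P_D(z,w)$. The left side is at most
\[
|\langle1,k_z-ck_w\rangle|^2\leq\|1\|^2\,\|k_z-ck_w\|^2=\vol(D)\,\big(2-2P_D(z,w)\big).\qedhere
\]
\end{proof}

\begin{pro}\label{pro:polar}
Let $D\subseteq\Omega$ be bounded domains satisfying \eqref{eq:main}, with $D$ pseudoconvex. Then $\Omega\setminus D$ is pluripolar.
\end{pro}

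\begin{proof}
By Lemma~\ref{lem:P}, $P_D=P_\Omega^\lambda$ on $D\times D$. So $P_D(z,w)\to1$ when $z,w\in D$ tend to the same point of $\Omega$. By Lemma~\ref{lem:lip} and the Cauchy criterion, $K_D^{-1/2}$ extends to a continuous function $s\geq0$ on $\Omega\cap\overline D$. Set $s=0$ on $\Omega\setminus\overline D$. Then $s$ is upper semicontinuous on $\Omega$. Let $S=\{s>0\}$, so that $D\subseteq S\subseteq\overline D$.

At a point $p\in S\setminus D$ the kernel $K_D$ has a finite limit. By \ref{D}, $p$ has an open neighborhood $W\subseteq\Omega$ with $W\setminus D$ pluripolar. In particular $W\subseteq\overline D$, so $s$ is continuous on $W$. It follows that $S$ is open and that $S\setminus D$ is a relatively closed pluripolar subset of $S$.

Now consider the upper semicontinuous function
\[
v=\lambda\log K_\Omega+2\log s\colon\Omega\to[-\infty,\infty).
\]
On $D$ it equals $\lambda\log K_\Omega-\log K_D$, which is pluriharmonic by \eqref{eq:main}. It is finite and continuous on $S$, hence plurisubharmonic there by \ref{C}. At every other point it equals $-\infty$, and the sub-mean value inequality at such a point is trivial. So $v$ is plurisubharmonic on the domain $\Omega$ and $v\not\equiv-\infty$. Therefore $\Omega\setminus S=\{v=-\infty\}$ is pluripolar, and so is $\Omega\setminus D=(\Omega\setminus S)\cup(S\setminus D)$.
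\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
The domain $D$ of Proposition~\ref{pro:ext} is biholomorphic to a Stein manifold, hence pseudoconvex. Apply Proposition~\ref{pro:polar} and take $E=\Omega\setminus D$.
\end{proof}

\begin{remark}
Closed pluripolar sets are Bergman-negligible \cite[Lemma 1]{Ir04}, so $\lambda=1$ in Theorem~\ref{thm:stein}. Since planar domains are pseudoconvex, the proof also covers Bergman-nondegenerate Riemann surfaces, as in \cite[Remark 1.4]{ETX26}.
\end{remark}

\section{Preparation for the proof of Theorem \ref{thm:orbit}}\label{sec:prep}

\subsection{Domains whose Bergman metrics agree on a ball}

The next proof is the moment argument of \cite[Proposition 5.3]{ETX26}, which draws on \cite{BGNX26}. What matters for us is that it is local, so that neither domain has to contain the other.

\begin{lem}\label{lem:two}
Let $D_1,D_2\subseteq\bC^n$ be bounded domains with $\omega_{D_1}=\omega_{D_2}$ on a ball $O\subseteq D_1\cap D_2$. Then $K_{D_1}=K_{D_2}$ on $O$, the two domains differ by a set of measure zero, and every element of $A^2(D_1)$ agrees on $O$ with an element of $A^2(D_2)$.
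\end{lem}

\begin{proof}
Write $K_j=K_{D_j}$. Since $\log(K_1/K_2)$ is pluriharmonic on $O$, polarization gives a zero-free holomorphic function $\varphi$ on $O$ with
\[
K_1(z,w)=\varphi(z)\overline{\varphi(w)}K_2(z,w),\qquad z,w\in O.
\]
Thus the families $\overline{\varphi(w)}K_2(\cdot,w)\in A^2(D_2)$ and $K_1(\cdot,w)\in A^2(D_1)$, indexed by $w\in O$, have the same inner products. Each has dense span, because a function orthogonal to it vanishes on $O$. So there is a unitary map $T\colon A^2(D_2)\to A^2(D_1)$ taking the first family to the second. For $g\in A^2(D_2)$ and $w\in O$,
\[
(Tg)(w)=\langle Tg,K_1(\cdot,w)\rangle=\langle g,\overline{\varphi(w)}K_2(\cdot,w)\rangle=\varphi(w)g(w).
\]
Hence $\Phi=T1\in A^2(D_1)$ extends $\varphi$, and $T(z^\alpha)=z^\alpha\Phi$ on $D_1$ by the identity theorem. As $T$ is unitary,
\[
\int_{D_2}z^\alpha\bar z^\beta\,dV=\int_{D_1}z^\alpha\bar z^\beta\,|\Phi|^2\,dV
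\]
for all multi-indices $\alpha,\beta$. By the Stone--Weierstrass theorem on $\overline{D_1}\cup\overline{D_2}$, we get $\mathbf 1_{D_2}=|\Phi|^2\mathbf 1_{D_1}$ almost everywhere. In particular $|\Phi|=1$ on $O$, so $\Phi$ is a constant of modulus one. The first two assertions follow, and the third holds because $T$ is onto.
\end{proof}

\subsection{A sufficient condition for $\lambda=1$}

Let $\Omega$ be a bounded domain, and let $V_1,\dots,V_m$ be a real basis of the Lie algebra $\mathfrak g$ in \ref{E}. Let $A(z)$ be the holomorphic $n\times m$ matrix with columns $V_j(z)$, and let $r$ be its maximal rank over $\bC$ on $\Omega$. Then
\[
Z=\{z\in\Omega:\operatorname{rank}A(z)<r\}
\]
is a proper complex-analytic subset of $\Omega$, possibly empty. For $V=(V^1,\dots,V^n)\in\mathfrak g$ we write $Vu=\sum_kV^k\,\partial u/\partial z_k$ and $\dv V=\sum_k\partial V^k/\partial z_k$.

\begin{pro}\label{pro:lambda}
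Let $D\subseteq\Omega$ be bounded domains satisfying \eqref{eq:main}. If the $\Aut(\Omega)$-orbit of some point $p\in\Omega\setminus Z$ contains a nonconstant holomorphic curve, then $\lambda=1$.
\end{pro}

\begin{proof}
\noindent{\bf Step 1. The two kernels transform in the same way.}
Let $V\in\mathfrak g$ have flow $G_t$. The Bergman metric of the domain $D_t=G_t^{-1}(D)$ is $G_t^*\omega_D=\lambda G_t^*\omega_\Omega=\lambda\omega_\Omega$, so it agrees with $\omega_D$ on $D\cap D_t$. A given $z\in D$ lies in $D_t$ for small $t$. Lemma~\ref{lem:two} and \eqref{eq:law} then give
\[
K_D(z)=K_{D_t}(z)=K_D(G_t(z))\,|\det JG_t(z)|^2 .
\]
By \eqref{eq:law} we also have $K_\Omega(z)=K_\Omega(G_t(z))|\det JG_t(z)|^2$ on all of $\Omega$. Taking logarithmic derivatives at $t=0$, we obtain
\begin{equation}\label{eq:inf}
\Rea(V\log K_D+\dv V)=0\ \text{ on }D,\qquad
\Rea(V\log K_\Omega+\dv V)=0\ \text{ on }\Omega .
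\end{equation}

\medskip
\noindent{\bf Step 2. A linear system.}
Suppose that $\lambda\neq1$. The function
\[
h=\frac{\log K_D-\lambda\log K_\Omega}{\lambda-1}
\]
is pluriharmonic on $D$, so $V_jh-\dv V_j$ is holomorphic there. Its real part vanishes by \eqref{eq:inf}, so it is a constant $ic_j$ with $c_j\in\mathbb R$. The functions $a_j=\dv V_j+ic_j$ are holomorphic on all of $\Omega$. Consider the linear system
\begin{equation}\label{eq:sys}
\alpha(V_j)=a_j,\qquad 1\leq j\leq m,
\end{equation}
for a $(1,0)$-form $\alpha=\sum_k\alpha_k\,dz_k$. On $D$ it has the solution $\partial h$. Hence the matrix obtained by appending the row $(a_1,\dots,a_m)$ to $A$ has rank at most $r$ on $D$. By the identity theorem for its minors, it has rank at most $r$ on $\Omega$.

Since $p\notin Z$, some $r\times r$ minor of $A$ is nonzero near $p$. There the appended row is a combination of the corresponding $r$ rows of $A$, with holomorphic coefficients by Cramer's rule. So \eqref{eq:sys} has a holomorphic solution $\alpha$ near $p$.

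\medskip
\noindent{\bf Step 3. Restriction to the curve.}
Near $p$ put $\theta=\partial\log K_\Omega+\alpha$. Then $\dbar\theta=i\omega_\Omega$. By \eqref{eq:inf} and \eqref{eq:sys}, $\Rea\theta(V_j)=0$ for every $j$. By \ref{E}, $\Rea\theta$ therefore vanishes on vectors tangent to the orbits.

Let $\gamma$ be a nonconstant holomorphic curve in the orbit of $p$. After composing with an automorphism we may assume $\gamma(0)=p$. Both $\gamma'(\xi)$ and $i\gamma'(\xi)$ are tangent to the orbit, and $\theta$ is complex linear. Hence $\gamma^*\theta=0$ near $0$. Applying $\dbar$ gives $\gamma^*\omega_\Omega=0$ near $0$. As $\omega_\Omega>0$, the curve is constant near $0$, hence constant. This contradiction shows that $\lambda=1$.
\end{proof}

\section{Proofs of Theorem \ref{thm:orbit}, its corollary, and Theorem \ref{thm:one}}\label{sec:final}

\begin{proof}[Proof of Theorems~\ref{thm:orbit} and~\ref{thm:one}]
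Proposition~\ref{pro:ext} extends $f$ to a biholomorphism onto a domain $D\subseteq\Omega$ with $\omega_D=\lambda\omega_\Omega$. In Theorem~\ref{thm:one}, $\lambda=1$ by assumption. In Theorem~\ref{thm:orbit}, the set $X$ contains a point outside the proper analytic set $Z$, so $\lambda=1$ by Proposition~\ref{pro:lambda}.

Now apply Lemma~\ref{lem:two} with $D_1=D$ and $D_2=\Omega$. The relatively closed set $E=\Omega\setminus D$ has measure zero. Each element of $A^2(D)$ agrees with an element of $A^2(\Omega)$ on a ball, hence on the connected set $D$. Thus $E$ is Bergman-negligible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
Every orbit contains a copy of the homogeneous factor, or is $\Omega$ itself, and so contains a nonconstant holomorphic curve. Take $X=\Omega$ in Theorem~\ref{thm:orbit}.
\end{proof}

\end{document}
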